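\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\6}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ac}{{\rm ac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ \rule{4pt}{4pt}\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Transcendental Morse inequality\\[3mm]
on hyperk\"ahler manifolds with torsion}
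\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.74\linewidth}
{\bf Abstract}\\
Let $M$ be a compact HKT-manifold of quaternionic dimension $n$ with
trivial canonical bundle, and $\alpha,\beta$ two nef classes in its
quaternionic Bott--Chern cohomology. We prove the sharp inequality
$\vol(\alpha-\beta)\geq\alpha^n-n\alpha^{n-1}\beta$, and show that
$\alpha-\beta$ contains an HKT current when the right hand side is
positive. In particular, a nef class is big if and only if its top
self-intersection is positive. The quaternionic Calabi conjecture is
neither used nor settled. Its place is taken by a flow which has a
smooth solution for all time on every compact hypercomplex manifold.
\end{minipage}
}

{\small\tableofcontents}

\section{Introduction}

HKT-manifolds, defined by P.\,S. Howe and G. Papadopoulos (\cite{HP};
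see also \cite{GP}), are the quaternionic counterpart of K\"ahler
manifolds. Let $(M,I,J,K)$ be a hypercomplex manifold,
$\dim_\R M=4n$. A quaternionic Hermitian metric on $M$ is the same
thing as a strictly $q$-positive $(2,0)$-form $\Omega$ on $(M,I)$
(\cite{V1}, Section 3). The metric is called {\bf HKT} if
$\6\Omega=0$. Such a form is locally $\6\6_J$ of a function, and it has
a Bott--Chern class, its {\bf HKT class}. Compact examples which are
neither homogeneous nor locally conformally hyperk\"ahler were built in
\cite{V1} from hyperholomorphic bundles.

\medskip

The analogy with K\"ahler geometry is closest when $(M,I)$ has
holomorphically trivial canonical bundle. A compact HKT-manifold of
this kind has Obata holonomy in $SL(n,\H)$ (\cite{V2}), and its
Bott--Chern classes have intersection numbers. Hyperk\"ahler manifolds,
HKT nilmanifolds (\cite{BDV}) and the simply connected twists with
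holonomy in $SL(n,\H)$ found in \cite{Sw} belong to this class.
S. Alesker and M. Verbitsky conjectured that each HKT class on such a
manifold contains a metric with any prescribed volume form of the
right total mass (\cite{AV2}). The conjecture holds on hyperk\"ahler
manifolds (\cite{DS}), and the same equation is solvable on locally
conformally hyperk\"ahler ones (\cite{GV}). Continuous solutions exist
in the locally flat case (\cite{GTV}).

\medskip

In K\"ahler geometry, one of the main uses of the Calabi--Yau theorem
is to obtain positive currents from intersection numbers.
J.-P. Demailly and M. P\u aun proved in this way that a nef class with
$\alpha^n>0$ contains a K\"ahler current (\cite{DP}). The
transcendental Morse inequality
$\vol(\alpha-\beta)\geq\alpha^n-n\alpha^{n-1}\beta$ was conjectured in
\cite{BDPP}. Its qualitative part is due to D. Popovici (\cite{Po}).
The inequality itself was proven by D. Witt Nystr\"om for projective
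manifolds (\cite{WN}), and by V. Tosatti for all compact K\"ahler
manifolds (\cite{To}).

As far as we know, none of these results has been extended to
HKT-manifolds. The obstacles are the missing Calabi--Yau theorem and
the absence of blow-ups in the hypercomplex category. We prove the
HKT version of all of them, with no further assumption on the Obata
connection. The terms used below are defined in Section
\ref{S:currents}; $T_\ac$ is the absolutely continuous part of a
current $T$.

\begin{theorem}\label{T:main}
Let $M$ be a compact connected HKT-manifold of quaternionic dimension
$n$ with Obata holonomy in $SL(n,\H)$, and $\alpha,\beta$ nef classes
on $M$. Then
\[
 \vol(\alpha-\beta)\geq\alpha^n-n\alpha^{n-1}\beta .
\]
Suppose that the right hand side is positive. Then $\alpha-\beta$
contains an HKT current. Moreover, for each integrable $q$-positive
$(2n,0)$-form $\mu$ with $\int\mu=\alpha^n-n\alpha^{n-1}\beta$, the
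class $\alpha-\beta$ contains a $q$-positive current $T$ with
$T_\ac^n\geq\mu$ almost everywhere.
\end{theorem}

\begin{pf} See Section \ref{S:morse}. \end{pf}

The inequality is sharp (Example \ref{E:sharp}). For a single class
we obtain the following.

\begin{theorem}\label{T:nef}
In the same assumptions, let $\alpha$ be a nef class.
\begin{description}
\item[(i)] We have $\vol(\alpha)=\alpha^n$. The class $\alpha$ contains
an HKT current if and only if $\alpha^n>0$.
\item[(ii)] If $\alpha^n>0$, then each integrable $q$-positive
$(2n,0)$-form $\mu$ with $\int\mu=\alpha^n$ is equal almost everywhere
to $T_\ac^n$, for some $q$-positive current $T\in\alpha$.
\item[(iii)] If $\alpha^n>0$, then
$\vol(\alpha+t\gamma)=\alpha^n+nt\,\alpha^{n-1}\gamma+O(t^2)$ for
every class $\gamma$.
\end{description}
\end{theorem}

\begin{pf} See Section \ref{S:volumes}. \end{pf}

The currents are obtained as limits of time averages of the flow
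\[
 \frac{\6\phi}{\6t}=1-\frac{nB\wedge S^{n-1}+\mu}{S^n},
 \qquad S=A+\6\6_J\phi,
\]
where $A\in\alpha$ and $B\in\beta$ are HKT forms. The main point is
that this flow exists smoothly for all time on any compact
hypercomplex manifold (Theorem \ref{T:flow}). The second order estimate
for the Monge--Amp\`ere equation is hard because the Obata connection
need not preserve a metric. This produces an error term which is the
product of the traces of $S$ and of the linearized operator
(compare \cite{GV}, Section 3). For the flow above, the second
factor is bounded, and the error causes at most exponential growth.

On K\"ahler manifolds, the case $\mu=0$ is the $J$-flow of
S. Donaldson (\cite{Do}), whose long time existence is due to X.\,X. Chen
(\cite{Ch1}). The term $\mu/S^n$ appears in \cite{Zh}, and
G. Chen used it to concentrate mass (\cite{Ch2}). Weak limits of the
$J$-flow were studied by R. Murakami and J. Liu (\cite{Mu},
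\cite{Li}). We owe the choice of the equation and the idea of taking a
weak limit to these works.

\medskip

Our results fall short of the Alesker--Verbitsky conjecture. The
second order bound deteriorates as $t\to\infty$ and as $B\to0$, and we
make no claim about the regularity or uniqueness of $T$. Neither do we
obtain the duality of cones, which accompanies the Morse inequality
in the K\"ahler case.

\section{The Obata Hessian}

This section contains the local material. Here $M$ is any hypercomplex
manifold, and $\nabla$ is its Obata connection, that is, the torsion-free
connection preserving $I,J,K$.

\medskip

A $(2,0)$-form $S$ is {\bf $q$-real} if $J\bar S=S$. As in \cite{V1},
Section 3, we identify $q$-real forms with real symmetric forms on
$TM$ invariant under $I,J,K$, and write $S(X,X)$ for the associated
quadratic form. We call $S$ {\bf $q$-positive} ($S\geq0$) if this
quadratic form is semi-definite, and write $S>0$ if it is positive
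definite. The positive multiples of $S^n$, $S>0$, are the strictly
$q$-positive $(2n,0)$-forms.

In a basis of $T_xM$ over $\H$, a $q$-real form is a quaternionic
Hermitian matrix. Its $n$-th exterior power is $\det S$ times a fixed
$(2n,0)$-form, where $\det S$ is the product of the $n$ eigenvalues
(\cite{AV1}). Write $G\cdot S=\Re\tr(GS)$ for the trace pairing. If
$G\geq0$, then $G\cdot S=\sum_{i=1}^nS(e_i,e_i)$ for some vectors $e_i$
which depend only on $G$. For $S>0$ we put
\[
 \tr_SB:=S^{-1}\cdot B=\frac{nB\wedge S^{n-1}}{S^n}.
\]
Two forms, one of which is strictly $q$-positive, can be diagonalized
simultaneously. Therefore, for all $B\geq0$,
\begin{equation}\label{E:AMGM}
 \tr_SB\geq n\,(B^n/S^n)^{1/n}.
\end{equation}

\begin{definition}\rm
For a tangent vector $X$, consider the operator
\[
 \Box_X=\nabla^2_{X,X}+\nabla^2_{IX,IX}+\nabla^2_{JX,JX}+\nabla^2_{KX,KX},
\]
acting on tensor fields. The {\bf Obata Hessian} of a real function
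$\phi$ is the $q$-real form $H\phi$ with $H\phi(X,X)=\Box_X\phi$.
\end{definition}

On $\H^n$, the form $H\phi$ is a positive constant multiple of
$\6\6_J\phi$ (\cite{AV1}). Since $\nabla$ is torsion-free and preserves
$I,J,K$, the same is true on $M$. We absorb the constant into
$\phi$ and work with $H$.

A $q$-real form $S$ is {\bf closed} if $\6S=0$; then $\6_JS=0$ as well.
The forms $H\phi$ are closed. Conversely, every closed $q$-real form is
locally an Obata Hessian (\cite{BS}, \cite{AV1}). We need this
converse only on $\H^n$.

\begin{lemma}\label{L:commute}
Let $M$ be a compact hypercomplex manifold with a quaternionic
Hermitian metric $g$. There is a constant $C$ such that each closed
$q$-real form $S$ satisfies, pointwise,
\[
 \big|(\Box_XS)(Y,Y)-(\Box_YS)(X,X)\big|\leq C\,|S|\,|X|^2|Y|^2 .
\]
\end{lemma}

\begin{pf}
Using an orthonormal quaternionic basis, identify $V=T_xM$ with $\H^n$.
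Let $Q$ be the space of $q$-real forms on $V$. We have
$\6S=\sigma(\nabla S)$, where $\sigma:V^*\otimes Q\to\Lambda^{3,0}V^*$
is the symbol of $\6$. The symbol is parallel, hence
$(1\otimes\sigma)(\nabla^2S)=0$.

Let $\Sigma\in{\rm Sym}^2V^*\otimes Q$ be the symmetrization of
$\nabla^2S$ at $x$. The difference $\nabla^2S-\Sigma$ is given by the
curvature acting on $S$, so $|(1\otimes\sigma)\Sigma|\leq C|S|$. The
linear map $1\otimes\sigma$ does not depend on $x$. Therefore there is
$\Sigma_0\in{\rm Sym}^2V^*\otimes Q$ with $(1\otimes\sigma)\Sigma_0=0$ and
\[
 |\nabla^2S-\Sigma_0|\leq C|S|.
\]
The form $S_0(v)=\frac12\Sigma_0(v,v)$ on the flat space $V$ is closed,
hence $S_0=Hu$ near the origin. Constant coefficient operators commute,
and this gives
\[
 (\Box_XS_0)(Y,Y)=\Box_X\Box_Yu=\Box_Y\Box_Xu=(\Box_YS_0)(X,X).
\]
The second derivative of $S_0$ is $\Sigma_0$, and the lemma follows.
\end{pf}

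\section{The $q$-positive currents}\label{S:currents}

In this section, $M$ is a compact connected HKT-manifold with Obata
holonomy in $SL(n,\H)$. Fix an HKT form $\Omega$ and a parallel strictly
$q$-positive $(2n,0)$-form $\Theta$. For a $(2n,0)$-form $\eta$ we
abbreviate
\[
 \int\eta:=\int_M\eta\wedge\bar\Theta .
\]
As $\bar\Theta$ is closed, Stokes' formula gives $\int\6a=0$. Applying
the real structure $\eta\mapsto J\bar\eta$, we also get $\int\6_Ja=0$.
Hence, for a product $\Pi$ of $n-1$ closed $q$-real forms,
\begin{equation}\label{E:stokes}
 \int u\,Hv\wedge\Pi=\int v\,Hu\wedge\Pi .
\end{equation}

A {\bf class} is an element of the quotient of the space of closed
$q$-real forms by $H(C^\infty(M,\R))$. The classes form the real part
of the quaternionic Bott--Chern cohomology in degree $(2,0)$ (see
\cite{GL}). By \eqref{E:stokes}, the number $\int S_1\wedge\dots\wedge S_n$
depends only on the classes $\alpha_i$ of $S_i$. It is denoted by
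$\alpha_1\cdots\alpha_n$. Let $\omega$ be the class of $\Omega$.

\begin{definition}\rm
Let $\gamma$ be a class, represented by a smooth form $\Gamma$. A
{\bf current in $\gamma$} is an expression $T=\Gamma+H\psi$ with
$\psi\in L^1(M)$. It is {\bf $q$-positive} if $T(X,X)$ is a non-negative
measure for each vector field $X$. It is an {\bf HKT current} if
$T-\epsilon\Omega$ is $q$-positive for some $\epsilon>0$. The class $\gamma$ is
{\bf HKT} if it contains a smooth form $S>0$, {\bf nef} if
$\gamma+\epsilon\omega$ is HKT for all $\epsilon>0$, and {\bf big} if it
contains an HKT current.
\end{definition}

The coefficients of a $q$-positive current are measures. Both terms
of its Lebesgue decomposition $T=T_\ac+T_{\rm sing}$ are $q$-positive.
Following S. Boucksom's definition for K\"ahler manifolds (\cite{Bo}), we
put
\[
 \vol(\gamma)=\sup\int T_\ac^n ,
\]
where $T$ runs over the $q$-positive currents in $\gamma$. If there
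are none, $\vol(\gamma)=0$.

\begin{lemma}\label{L:compact}
Fix a closed $q$-real form $\Gamma$.
\begin{description}
\item[(i)] The smooth functions $\psi$ with $\Gamma+H\psi\geq0$ satisfy
$\|\sup\psi-\psi\|_{L^1}\leq C$, where $C$ does not depend on $\psi$.
\item[(ii)] Each sequence of $q$-positive currents in the class of $\Gamma$
has a subsequence converging weakly to a $q$-positive current in the same
class.
\end{description}
\end{lemma}

\begin{pf}
The operator $\Delta\psi=\tr_\Omega H\psi$ is elliptic and vanishes on
constants. By \eqref{E:stokes}, it is symmetric with respect to the
measure $\Omega^n\wedge\bar\Theta$. Thus it is a weighted Laplacian, and
its Green function is bounded from below.

If $\Gamma+H\psi\geq0$, then $\Delta\psi\geq-\tr_\Omega\Gamma$. For smooth
$\psi$, Green's formula shows that $\sup\psi$ exceeds the mean value of
$\psi$ by a bounded amount. This is (i). In general, $\Delta\psi$ has
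total integral zero, so it is a measure of uniformly bounded variation.
The Green operator is compact from measures to $L^1$, which gives (ii).
\end{pf}

To pass to the limit in non-linear inequalities, we use the following
observation.

\begin{claim}\label{C:linear}
Let $T_j\to T$ be a weakly convergent sequence of $q$-positive currents,
and $G$ a smooth section of the bundle dual to $q$-real forms. Suppose
that $G\cdot T_j\geq f_j$ as measures, and $f_j\to f$ in $L^1$. Then
$G\cdot T_\ac\geq f$ almost everywhere.
\end{claim}

\begin{pf}
The measure $G\cdot T-f$ is non-negative, hence so is its absolutely
continuous part.
\end{pf}

Fix a countable family $\mathcal P$ of smooth forms $P>0$ whose values
at each point are dense in the cone of strictly $q$-positive forms.

\begin{corollary}\label{C:det}
Let $T_j\to T$ be as above. If $(T_j)_\ac^n\geq\mu_j\geq0$ almost
everywhere and $\mu_j\to\mu$ in $L^1$, then $T_\ac^n\geq\mu$ almost
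everywhere.
\end{corollary}

\begin{pf}
For $P\in\mathcal P$, we have $\tr_PT_j\geq n(\mu_j/P^n)^{1/n}$ by
\eqref{E:AMGM}. Claim \ref{C:linear} gives
$\tr_PT_\ac\geq n(\mu/P^n)^{1/n}$ almost everywhere. By density, at
almost every point this holds for all $P>0$. Taking
$P=T_\ac+\delta\Omega$, we find that $(T_\ac+\delta\Omega)^n\geq\mu$. Now let
$\delta\to0$.
\end{pf}

\section{A flow of $q$-positive forms}

Now let $M$ be an arbitrary compact hypercomplex manifold. Fix smooth
$q$-real forms $A>0$ and $B>0$, not necessarily closed, and a smooth
strictly $q$-positive $(2n,0)$-form $\mu$. For $S>0$ define
\[
 F(S)=\tr_SB+\frac{\mu}{S^n}.
\]
In a quaternionic basis, write $B=bb^*$ with $b=B^{1/2}$, and
$\mu/S^n=e^m/\det S$. Then
\begin{equation}\label{E:F}
 F=\Re\tr(b^*S^{-1}b)+e^{m-\log\det S}.
\end{equation}
The derivative of $F$ with respect to $S$ is $-G(S)$, where
\begin{equation}\label{E:G}
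 G(S)=S^{-1}BS^{-1}+\frac{\mu}{S^n}\,S^{-1}>0 .
\end{equation}

\begin{claim}\label{C:convex}
The expression \eqref{E:F} is a convex function of the triple $(b,m,S)$,
where $b$ is any quaternionic $n\times n$ matrix, $m\in\R$ and $S>0$.
\end{claim}

\begin{pf}
The first term is the supremum, over all matrices $z$, of the linear
functions $2\Re\tr(z^*b)-\Re\tr(z^*Sz)$. The second term is convex because
$\log\det S$ is concave. Indeed, $(\det S)^4$ is the determinant of $S$
regarded as a real symmetric matrix.
\end{pf}

\begin{theorem}\label{T:flow}
In the above assumptions, the equation
\begin{equation}\label{E:flow}
 \frac{\6\phi_t}{\6t}=1-F(S_t),\qquad S_t=A+H\phi_t>0,\qquad\phi_0=0
\end{equation}
has a smooth solution on $M\times[0,\infty)$.
\end{theorem}

\begin{pf}
By \eqref{E:G}, the equation is parabolic, so it has a smooth solution
on a maximal interval $[0,t_*)$. Suppose that $t_*<\infty$. Fix a
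quaternionic Hermitian metric $g$, and write $f=F(S_t)$, $G=G(S_t)$.
In Steps 1--3, the letter $C$ denotes constants which depend only on
$M,g,A,B,\mu$.

\medskip

{\bf Step 1: The lower bound.}
Differentiating \eqref{E:flow}, we obtain
\begin{equation}\label{E:evolution}
 \6_tS=-Hf,\qquad \6_tf=G\cdot Hf .
\end{equation}
By the maximum principle, $0<f\leq\max F(A)$. Both terms of $F$ are
positive, so each of them is bounded. In particular,
\begin{equation}\label{E:lower}
 |\6_t\phi|\leq C,\qquad S\geq C^{-1}g,\qquad \mu/S^n\leq C .
\end{equation}
It follows from \eqref{E:G} that $G$ is bounded. At each point we may
therefore write
\begin{equation}\label{E:vectors}
 G\cdot P=\sum_{i=1}^nP(e_i,e_i)\quad\text{for all $q$-real $P$},\qquad
 \sum_i|e_i|^2\leq C .
\end{equation}

{\bf Step 2: A differential inequality.}
Let $Y\in T_xM$ be a unit vector, and $c(s)$ the Obata geodesic with
$c'(0)=Y$. Choose a parallel quaternionic frame along $c$ which is
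orthonormal at $x$. In this frame $b$, $m$ and $S$ become functions of $s$,
with $S''(0)=\nabla^2_{Y,Y}S$. The quantities $b(0)$, $b''(0)$, $m''(0)$ are
bounded uniformly in $x$ and $Y$.

Differentiate \eqref{E:F} twice in $s$. The terms quadratic in
$(b',m',S')$ have non-negative sum, by Claim \ref{C:convex}. Hence
\[
 \nabla^2_{Y,Y}f\geq-G\cdot\nabla^2_{Y,Y}S
   +2\Re\tr\big((b'')^*S^{-1}b\big)+m''\frac{\mu}{S^n}.
\]
The last two terms are bounded, by \eqref{E:lower}. Add up these
inequalities for $Y$, $IY$, $JY$, $KY$. Using \eqref{E:evolution} and
\eqref{E:vectors}, we get
\[
 \6_tS(Y,Y)=-\Box_Yf\leq\sum_i(\Box_YS)(e_i,e_i)+C .
\]
Now apply Lemma \ref{L:commute} to the closed form $S-A=H\phi$. This gives
\begin{equation}\label{E:ineq}
 \6_tS(Y,Y)\leq\sum_i(\Box_{e_i}S)(Y,Y)+C(1+|S|).
\end{equation}

{\bf Step 3: The upper bound.}
Let $\Lambda(t)$ be the maximum of $S_t(Y,Y)$ over all unit vectors $Y$.
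Suppose that it is attained at $Y\in T_xM$. Transport $Y$ parallelly
along an Obata geodesic through $x$. The function $(S-\Lambda g)(Y,Y)$ on
this geodesic is non-positive and vanishes at $x$, so its second
derivative at $x$ is non-positive. Therefore, for each $X\in T_xM$,
\[
 (\Box_XS)(Y,Y)\leq\Lambda\,(\Box_Xg)(Y,Y)\leq C\Lambda|X|^2 .
\]
Since $S>0$, we also have $|S|\leq C\Lambda$. Substituting into
\eqref{E:ineq} and using the bound in \eqref{E:vectors}, we find that
$\6_tS(Y,Y)\leq C(1+\Lambda)$ at every maximizing vector. Thus
\begin{equation}\label{E:upper}
 1+\Lambda(t)\leq(1+\Lambda(0))\,e^{Ct}.
\end{equation}

{\bf Step 4: Higher derivatives.}
We use the interior estimate of N. Krylov (\cite{Kr}, Chapters 5 and 6).
Let $u$ be a smooth solution of a Bellman equation
$\6_tu=\inf_a(L_au+f_a)$ in a parabolic cylinder. Assume that the linear
operators $L_a$ are uniformly elliptic, and that their coefficients and
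the functions $f_a$ are bounded in $C^2$, uniformly in $a$. Then, for some
$\theta>0$, the $C^{2+\theta,1+\theta/2}$-norm of $u$ in a smaller cylinder is
bounded in terms of these data and $\sup|u|$.

Choose a chart with a smooth quaternionic frame. By \eqref{E:lower} and
\eqref{E:upper}, for $t<t_*$ the matrices of $S_t$ stay in a compact
set $\mathcal K$ of positive definite matrices. A convex function is the
maximum of its tangent affine functions, so \eqref{E:flow} can be written
as
\[
 \6_t\phi=\min_{P\in\mathcal K}\Big(1-F(P)+G(P)\cdot(A+H\phi-P)\Big).
\]
The operators $\phi\mapsto G(P)\cdot H\phi$ are uniformly elliptic in the
$4n$ real variables, by the definition of $H$. Their coefficients are
smooth, uniformly in $P\in\mathcal K$. Also, $|\phi|\leq Ct_*$. Krylov's
estimate now bounds $\phi$ in $C^{2+\theta,1+\theta/2}$ on
$M\times[t_*/2,t_*)$. Differentiating \eqref{E:flow} and applying the
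Schauder estimates, we bound all derivatives of $\phi$ there.

Hence $\phi_t$ has a smooth limit as $t\to t_*$, and the limit form is
strictly $q$-positive by \eqref{E:lower}. The solution extends past $t_*$,
a contradiction.
\end{pf}

\section{Morse inequality on $SL(n,\H)$-manifolds}\label{S:morse}

From now on, $M$ is as in Section \ref{S:currents}. We do not need the
flow to converge. Its time averages are approximate subsolutions of
the equation $F=1$, and this is sufficient.

\begin{proposition}\label{P:average}
Let $A\in\alpha$ and $B\in\beta$ be HKT forms, and $\mu$ a smooth strictly
$q$-positive $(2n,0)$-form with
\begin{equation}\label{E:mass}
 \int\mu=\alpha^n-n\alpha^{n-1}\beta .
\end{equation}
Then there exist HKT forms $\widehat S_t\in\alpha$ and smooth functions
$e_t\geq0$, defined for $t>0$, such that
\begin{equation}\label{E:subsolution}
 F(\widehat S_t)\leq1+e_t,\qquad\|e_t\|_{L^1}\leq C/t .
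\end{equation}
\end{proposition}

\begin{pf}
Let $\phi_t$ be the solution given by Theorem \ref{T:flow}. The forms $S_t$
are closed and lie in $\alpha$. By \eqref{E:mass},
\[
 \int\frac{\6\phi_t}{\6t}\,S_t^n=\int S_t^n-n\int B\wedge S_t^{n-1}-\int\mu=0 .
\]
Consider the energy
\[
 E(t)=\sum_{j=0}^n\int\phi_t\,S_t^j\wedge A^{n-j}.
\]
Differentiate it, integrate by parts using \eqref{E:stokes}, and
substitute $H\phi_t=S_t-A$. The sum telescopes to
$E'(t)=(n+1)\int(\6_t\phi_t)\,S_t^n=0$. Thus $E(t)=0$ for all $t$. All the
forms $S_t^j\wedge A^{n-j}$ are strictly $q$-positive, hence
\begin{equation}\label{E:sup}
 \sup_M\phi_t\geq0 .
\end{equation}

Put
\[
 \widehat S_t=\frac1t\int_0^tS_\tau\,d\tau,\qquad
 e_t=\frac{\sup_M\phi_t-\phi_t}{t}.
\]
Then $\widehat S_t$ is an HKT form in $\alpha$. From the convexity of $F$,
the equation \eqref{E:flow} and the inequality \eqref{E:sup}, we obtain
\[
 F(\widehat S_t)\leq\frac1t\int_0^tF(S_\tau)\,d\tau=1-\frac{\phi_t}{t}\leq1+e_t .
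\]
The bound on $\|e_t\|_{L^1}$ is Lemma \ref{L:compact} (i).
\end{pf}

\begin{proposition}\label{P:limit}
In the assumptions of Proposition \ref{P:average}, the class
$\alpha-\beta$ contains a $q$-positive current $T$ with $T_\ac^n\geq\mu$
almost everywhere.
\end{proposition}

\begin{pf}
By Lemma \ref{L:compact} (ii), the forms $\widehat S_t$ converge weakly to a
$q$-positive current $U\in\alpha$ along some sequence $t\to\infty$. Let
$P\in\mathcal P$. By convexity,
\[
 F(\widehat S_t)\geq F(P)-G(P)\cdot(\widehat S_t-P).
\]
Together with \eqref{E:subsolution} and Claim \ref{C:linear}, this gives
\[
 F(P)+G(P)\cdot(P-U_\ac)\leq1
\]
almost everywhere. Since $\mathcal P$ is countable and pointwise dense, at
almost every point the inequality holds for all $P>0$.

At such a point, take $P=U_\ac+\delta\Omega$. We obtain $F(P)\leq1$, and in
particular $P\geq B$. Letting $\delta\to0$, we find that
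\begin{equation}\label{E:limit}
 U_\ac\geq B,\qquad F(U_\ac)\leq1 .
\end{equation}
Therefore $T:=U-B=(U_\ac-B)+U_{\rm sing}$ is a $q$-positive current in
$\alpha-\beta$. Let $b_1,\dots,b_n\in(0,1]$ be the eigenvalues of $B$ with
respect to $U_\ac$. Then
\[
 T_\ac^n=U_\ac^n\prod_i(1-b_i)\geq U_\ac^n\Big(1-\sum_ib_i\Big)\geq\mu,
\]
where the last step is the second inequality in \eqref{E:limit}.
\end{pf}

\noindent{\bf Proof of Theorem \ref{T:main}:}
Let $v=\alpha^n-n\alpha^{n-1}\beta$. The volume is non-negative, so we may
assume that $v>0$. Let $\mu\geq0$ be integrable, with $\int\mu=v$.

The classes $\alpha_j=\alpha+\omega/j$ and $\beta_j=\beta+\omega/j$ are HKT,
and their difference is $\alpha-\beta$. The numbers
$v_j=\alpha_j^n-n\alpha_j^{n-1}\beta_j$ tend to $v$. For large $j$, choose
smooth strictly $q$-positive forms $\mu_j$ with $\int\mu_j=v_j$ and
$\mu_j\to\mu$ in $L^1$. Proposition \ref{P:limit} gives $q$-positive
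currents $T_j\in\alpha-\beta$ with $(T_j)_\ac^n\geq\mu_j$. By Lemma
\ref{L:compact} (ii) and Corollary \ref{C:det}, a subsequence converges
to a $q$-positive current $T\in\alpha-\beta$ with $T_\ac^n\geq\mu$. In
particular, $\vol(\alpha-\beta)\geq v$.

For small $\epsilon>0$ we still have
$\alpha^n-n\alpha^{n-1}(\beta+\epsilon\omega)>0$. By what was just shown,
the class $\alpha-\beta-\epsilon\omega$ contains a $q$-positive current $T'$. Then
$T'+\epsilon\Omega$ is an HKT current in $\alpha-\beta$.
\rule{4pt}{4pt}

\section{Volumes of nef classes}\label{S:volumes}

To bound the volume from above, we need smooth approximate solutions
of the Monge--Amp\`ere equation. They come from the same flow, with
small $B$.

\begin{proposition}\label{P:dense}
Let $\alpha$ be an HKT class, and $\mu\geq0$ an integrable $(2n,0)$-form with
$\int\mu=\alpha^n$. Then there are HKT forms $S_j\in\alpha$ such that
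$S_j^n\to\mu$ in $L^1$.
\end{proposition}

\begin{pf}
It suffices to treat a smooth strictly $q$-positive $\mu$. For small
$\epsilon>0$, put
\[
 \delta=\frac{n\epsilon\,\alpha^{n-1}\omega}{\alpha^n}<1.
\]
The form $B=\epsilon\Omega$ and the volume form $(1-\delta)\mu$ satisfy
\eqref{E:mass}. Proposition \ref{P:average} gives
\[
 \widehat S_t^n\geq\frac{(1-\delta)\mu}{1+e_t}\geq(1-\delta-e_t)\mu .
\]
The forms $\widehat S_t^n$ and $\mu$ have equal integrals. Therefore
\[
 \int|\widehat S_t^n-\mu|=2\int(\mu-\widehat S_t^n)_+\leq2\delta\,\alpha^n+2\int e_t\,\mu .
\]
The right hand side is as small as we wish, if we first choose $\epsilon$
small and then $t$ large.
\end{pf}

The next statement is an inequality of Khovanskii--Teissier type. It is
deduced from Proposition \ref{P:dense} in the way such inequalities are
usually deduced from the Calabi--Yau theorem (compare \cite{Bo}).

\begin{proposition}\label{P:KT}
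Let $\gamma$ be a class containing a $q$-positive current, and $\alpha$ a nef
class. Then $\vol(\gamma)$ is finite, and
\begin{equation}\label{E:KT}
 \vol(\gamma)\,(\alpha^n)^{n-1}\leq(\gamma\,\alpha^{n-1})^n .
\end{equation}
\end{proposition}

\begin{pf}
First let $\alpha$ be HKT. Let $T\in\gamma$ be $q$-positive, and $\nu$ an
integrable form with $0\leq\nu\leq T_\ac^n$ and $w=\int\nu>0$. By
Proposition \ref{P:dense}, there are HKT forms $S_j\in\alpha$ with
$S_j^n\to(\alpha^n/w)\nu$ almost everywhere. From \eqref{E:stokes} and
\eqref{E:AMGM} we obtain
\[
 \gamma\,\alpha^{n-1}=\int T\wedge S_j^{n-1}\geq\int T_\ac\wedge S_j^{n-1}
 \geq\int\nu^{1/n}(S_j^n)^{(n-1)/n}.
\]
Fatou's lemma gives
$\gamma\,\alpha^{n-1}\geq w^{1/n}(\alpha^n)^{(n-1)/n}$. Taking the supremum
over $\nu$ and $T$, we get \eqref{E:KT} and the finiteness of the volume.
For nef $\alpha$, apply this to $\alpha+\epsilon\omega$ and let
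$\epsilon\to0$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{T:nef}:}
Put $\alpha_\epsilon=\alpha+\epsilon\omega$. Intersection numbers of nef classes are
non-negative, so $0\leq\alpha\,\alpha_\epsilon^{n-1}\leq\alpha_\epsilon^n$.
Applying \eqref{E:KT} to the pair $(\alpha,\alpha_\epsilon)$, we find
$\vol(\alpha)\leq\alpha_\epsilon^n$; this is also true, trivially, if
$\alpha$ contains no $q$-positive current. Hence $\vol(\alpha)\leq\alpha^n$.
Theorem \ref{T:main} with $\beta=0$ gives the opposite inequality, and
shows that $\alpha$ is big when $\alpha^n>0$. Conversely, a big class
has positive volume. This proves (i).

Let $\mu$ be as in (ii). Theorem \ref{T:main} gives $T\in\alpha$ with
$T_\ac^n\geq\mu$. By (i), $\int T_\ac^n\leq\alpha^n=\int\mu$. Therefore
$T_\ac^n=\mu$ almost everywhere.

In (iii) we may assume that $t>0$, replacing $\gamma$ by $-\gamma$ if
necessary. Write $\gamma=\gamma_1-\gamma_2$, where $\gamma_1$ and
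$\gamma_2$ are HKT classes. By Theorem \ref{T:main},
\begin{align*}
 \vol(\alpha+t\gamma)&\geq(\alpha+t\gamma_1)^n-nt\,(\alpha+t\gamma_1)^{n-1}\gamma_2\\
 &=\alpha^n+nt\,\alpha^{n-1}\gamma+O(t^2).
\end{align*}
In particular, $\alpha+t\gamma$ is big for small $t$. Then \eqref{E:KT} gives
\[
 \vol(\alpha+t\gamma)\leq\frac{(\alpha^n+t\,\alpha^{n-1}\gamma)^n}{(\alpha^n)^{n-1}}
 =\alpha^n+nt\,\alpha^{n-1}\gamma+O(t^2).
\]
This finishes the proof. \rule{4pt}{4pt}

\begin{example}\label{E:sharp}\rm
Let $M$ be a quotient of $\H^n$ by a lattice. Let $\alpha$ and $\beta$ be the classes of
the constant forms with matrices ${\rm diag}(1,\dots,1)$ and
${\rm diag}(s,0,\dots,0)$, where $s\geq0$. Then
$\alpha^n-n\alpha^{n-1}\beta=(1-s)\alpha^n$. For $s\leq1$ the class
$\alpha-\beta$ is nef, and its volume is $(1-s)\alpha^n$ by Theorem
\ref{T:nef}. Thus Theorem \ref{T:main} holds with equality. At $s=1$ the
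class stops being big, so the constant $n$ cannot be lowered.
\end{example}

\end{document}
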